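\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\hK}{\widehat K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Perf}{\operatorname{Perf}}
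\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{An integral Riemann-Roch formula for flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$. A flat bundle $(E,\nabla)$ on a smooth $k$-variety $X$ has Chern classes in the subgroup
$$
A^n(X)=\H^n(X,\sK_n\xrightarrow{d\log}\Omega^n_X\to\Omega^{n+1}_X\to\cdots)
$$
of Esnault's group $AD^n(X)$ of algebraic differential characters (\cite{E1}, \cite{E2}). We use the Newton classes $N_n(E,\nabla)$. They are the integral polynomials in the Chern classes which correspond to the power sums, and they are additive.

Suppose that $f:X\to S$ is a smooth projective morphism of smooth varieties, of relative dimension $d$, and that $E$ has rank $r$. The Gau{\ss}-Manin connection makes
$$
H(E)=\sum_j(-1)^jR^jf_*(\Omega^\bullet_{X/S}\otimes E,\nabla)
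$$
a virtual flat bundle on $S$. The Riemann-Roch problem asks whether
$$
\varepsilon_n(E,\nabla)=N_n(H(E))-rN_n(H(\sO_X))-(-1)^df_*\big(c_d(\Omega^1_{X/S})\cdot N_n(E,\nabla)\big)
$$
vanishes in $A^n(S)$. Esnault \cite{E3} solved it for a projection $Y\times S\to S$, where $H(\sO_X)$ is trivial. (Her formula is written with $c_n$. Her proof takes place in the Grothendieck group of flat bundles, and we read the formula for the additive classes $N_n$.) Bloch and Esnault \cite{BE} proved, for every $f$, that $\varepsilon_n$ vanishes in algebraic Chern-Simons theory, which sees only the generic point of $S$. They expressed the hope for a theorem in $AD^n(S)$.

We determine the exact extent to which the formula holds there with integral coefficients. Let $\ell_p(n)$ be the sum of the digits of $n$ in base $p$, and put
$$
\mu_n=\prod_{p\text{ prime},\ \ell_p(n)\ge p}p .
$$
This is the denominator of $B_n(t)-B_n(0)$, where $B_n(t)$ is the Bernoulli polynomial \cite{KS}. Its first values are $1,1,2,1,6,2,6,3,10$.

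\begin{thm}\label{thm}
Let $f:X\to S$ be any smooth projective morphism of smooth varieties, let $(E,\nabla)$ be a flat bundle on $X$, and let $n\ge1$.
\begin{enumerate}
\item[(i)] One has $\mu_n\,\varepsilon_n(E,\nabla)=0$ in $A^n(S)$.
\item[(ii)] The class $\varepsilon_n(E,\nabla)$ depends only on $f$ and on $[E]\in K_0(X)$. It is zero if $[E]=r[\sO_X]$, and also if $f$ is a projection $Y\times S\to S$.
\item[(iii)] In each relative dimension $d\ge0$, the number $\mu_n$ is the least positive integer for which {\rm(i)} always holds. This remains so if $S$ is required to be projective and $E$ to have rank one and finite monodromy.
\end{enumerate}
In particular, the formula $\varepsilon_n=0$ holds for all families if and only if $n\in\{1,2,4\}$.
\end{thm}

The base need not be proper, and $\nabla$ may be irregular at infinity. As in \cite{BE}, the formula concerns the virtual bundle $E-r\sO_X$ of rank zero. We prove nothing about $N_n(H(\sO_X))$ itself, and, unlike \cite{BE}, we do not allow logarithmic poles.

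The analytic counterpart of (i), with coefficients in $\C/\Q$, is due to Bismut-Lott \cite{BL} and Bismut \cite{Bi}. For finite coverings, square-free multipliers for the ordinary Newton classes were found by Evens-Kahn \cite{EK} and Fulton-MacPherson \cite{FM}. In Chow groups, the integral Riemann-Roch theorem of Pappas \cite{Pa} applies to $H(E)$, with a multiplier which grows with $d$. For trivial coefficients, \cite[Theorem 5.1]{Top} shows that the Chern classes of $H(\sO_X)$ in the Chow ring satisfy all the integral relations valid for finite \'etale coverings.

The method is guided by the index theorem of Dwyer, Weiss and Williams \cite{DWW}, which describes $H(E)$ topologically as a transfer. We first compute $H(E)-rH(\sO_X)$ in an algebraic version of Karoubi's multiplicative $K$-theory (sections 1 and 2). Then we use theorems of Kashiwabara \cite{Ka} and Vishik \cite{V} to turn the bound for finite coverings into an identity between operations on algebraic cobordism (section 3). Finally we evaluate this identity on a compactification of $S$, keeping track of the boundary (section 4).

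\section{Direct images of algebraic differential characters}

\subsection{Differential characters of a pair}

Schemes are separated and of finite type over $k$, and forms are relative to $k$. The Zariski sheaf $\sK_n$ of Milnor $K$-theory has a Gersten resolution on smooth varieties \cite{Ke}, so it agrees there with the sheaf of \cite{E3}. Write $\sA(n)$ for the complex $\sK_n\to\Omega^n\to\Omega^{n+1}\to\cdots$.

A \emph{pair} $(\bar X,X)$ consists of a smooth variety and a dense open subset. We set
$$
A^n(\bar X,X)=H^0\fib\big(R\Gamma(\bar X,\sK_n)[n]\xrightarrow{d\log}R\Gamma(X,\Omega^{\ge n})[2n]\big).
$$
This group is zero unless $1\le n\le\dim X$, and $A^n(X,X)=A^n(X)$. Let $\alpha\mapsto|\alpha|$ be the map to $H^n(\bar X,\sK_n)=CH^n(\bar X)$. Since $\bigoplus\sK_n[-n]\to\bigoplus\Omega^{\ge n}$ is a map of commutative differential graded algebras, $A^*(\bar X,X)$ is a $CH^*(\bar X)$-module, and a commutative ring without unit for the product of \cite{E2},
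\begin{equation}\label{prod}
\alpha\beta=|\alpha|\cdot\beta=|\beta|\cdot\alpha .
\end{equation}
For $D=\bar X\setminus X$, the definition gives a $CH^*(\bar X)$-linear map
$$
\iota:CH^n_D(\bar X)=H^n_D(\bar X,\sK_n)\to A^n(\bar X,X).
$$
It lifts the map forgetting supports, and its image restricts to $0$ in $A^n(X)$.

\begin{lem}\label{free}
If $\bar X$ is projective, the kernel of $A^n(\bar X,X)\to CH^n(\bar X)$ is torsion free.
\end{lem}

\begin{proof}
This kernel is the quotient of the $k$-vector space $\H^{2n-1}(X,\Omega^{\ge n})$ by the image of $H^{n-1}(\bar X,\sK_n)$. We claim that the image is zero already in $\H^{2n-1}(\bar X,\Omega^{\ge n})$. By the Lefschetz principle we may take $k=\C$. The latter group is then $F^nH^{2n-1}(\bar X,\C)$. The class of a Gersten cycle $\sum(Z_i,u_i)$ is that of the current $\sum d\log u_i\wedge\delta_{Z_i}$, suitably normalized, and has periods in $\Z(n)$. Hence it lies in $F^n\cap\bar F^n=0$.
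\end{proof}

\subsection{Trace}

A \emph{projective morphism of pairs} $g:(\bar X,X)\to(\bar X',X')$ is a projective morphism with $g^{-1}X'=X$. Let $\delta=\dim X-\dim X'$. Each term of $\sA(n)$ is resolved by its Cousin complex, and these complexes have functorial trace maps (\cite{Ro} for $\sK_n$, and \cite{EZ}, \cite{CR} for forms). The traces commute with the exterior derivative. They also commute with $d\log$, because $d\log\circ\operatorname{Norm}=\operatorname{Tr}\circ\, d\log$ for a finite field extension. We obtain functorial maps
$$
g_*:A^n(\bar X,X)\to A^{n-\delta}(\bar X',X'),
$$
compatible with $|\cdot|$ and with $\iota$. This is the trace used in Theorem \ref{thm}.

\begin{lem}\label{proj}
For Chow classes $z,z'$ and characters $\alpha,\alpha'$ one has
$$
g_*(g^*z'\cdot\alpha)=z'\cdot g_*\alpha,\qquad g_*(z\cdot g^*\alpha')=g_*z\cdot\alpha'.
$$
\end{lem}

\begin{proof}
The first formula holds because the traces are linear over the sheaf $\sK_*$ of $\bar X'$. For the second, let $z=[V]$ with $V$ irreducible of codimension $c+\delta$. Both sides are induced by maps
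$$
\sA(n)\to R\underline\Gamma_{g(V)}\sA(n+c)[c]
$$
in the filtered derived category of $\bar X'$, for the stupid filtrations. As $g(V)$ has codimension at least $c$, the terms of $\sA(n+c)$ have no local cohomology along it in degrees $<c$. Negative Ext groups of sheaves vanish, so such a map is determined by its graded pieces. On those, the assertion is the projection formula for $\sK$-cohomology and for Hodge cohomology.
\end{proof}

\subsection{Multiplicative $K$-theory}

For a $k$-linear dg category, let $\hK$ be the fibre of the Chern character $K\to HC^-$ from nonconnective $K$-theory to negative cyclic homology over $k$ (compare \cite{Kar}, \cite{Co}). It is a localizing invariant. It is a module over $K$, since the Chern character is multiplicative \cite{BGT}. For a pair put
$$
\hK_0(\bar X,X)=\pi_0\fib\big(K(\bar X)\to HC^-(X)\big),\qquad \hK_0(X)=\hK_0(X,X).
$$
These groups inherit from perfect complexes projective direct images, the projection formulae, Tor-independent base change and the projective bundle formula. The image $|x|\in K_0(\bar X)$ of an element $x$ has rank zero. The restriction $\hK_0(\bar X,X)\to\hK_0(X)$ is onto, as $K_{-1}$ with supports vanishes on a regular scheme.

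\begin{lem}\label{newton}
There are natural additive maps $N_n:\hK_0(\bar X,X)\to A^n(\bar X,X)$ with $|N_n(x)|=N_n(|x|)$. With $\ch=\sum_{n\ge1}N_n/n!$, one has $\ch(z\cdot x)=\ch(z)\cdot\ch(x)$ in $A^*(\bar X,X)_\Q$ for $z\in K_0(\bar X)$.
\end{lem}

\begin{proof}
We work on the Zariski site of all schemes, as in \cite{Gi}. The sheaf of spaces $\bK=\Omega^\infty K$ is locally equivalent to $\Z\times BGL^+$. Thus it has the cohomology of $\Z\times BGL$, and the universal Newton class is a pointed map $\bK\to\sK_n[n]$.

The map of mixed complexes $a_0\otimes\dots\otimes a_m\mapsto\frac1{m!}a_0\,da_1\cdots da_m$ gives maps $\chi_n:HC^-\to\Omega^{\ge n}[2n]$, compatible with products. With the usual signs, $\chi_n$ takes the universal Chern character to $d\log(N_n)/n!$ (\cite{Lo}, \cite{We}). So the square of pointed sheaves of spaces
\begin{equation}\label{square}
\begin{array}{ccc}
\bK&\longrightarrow&\Omega^\infty HC^-\\
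{\scriptstyle N_n}\big\downarrow&&\big\downarrow{\scriptstyle n!\chi_n}\\
\sK_n[n]&\longrightarrow&\Omega^{\ge n}[2n]
\end{array}
\end{equation}
commutes up to a homotopy. We define $N_n$ on $\hK$ by passing to fibres.

The Hodge cohomology of a product of copies of $BGL$ is concentrated in bidegrees $(j,j)$. Hence $\H^{2n-1}(-,\Omega^{\ge n})$ vanishes on $\bK$, on $\bK\times\bK$ and on $\bK\wedge\bK$. Therefore a square with the lower row of (\ref{square}), and one of these sheaves in the upper left corner, is determined up to homotopy by the classes of its vertical maps. Applied to the sum on $\bK\times\bK$, this gives additivity. Applied to the upper row $\bK\wedge\bK\to\bK\wedge\Omega^\infty HC^-$, it gives $N_n(zx)=\sum_j\binom njN_j(z)N_{n-j}(x)$, where $N_0$ is the rank.
\end{proof}

\begin{prop}\label{grr}
For a projective morphism $g$ of quasi-projective pairs, with virtual tangent bundle $T_g$, one has $\ch(g_*x)=g_*(\td(T_g)\cdot\ch(x))$.
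\end{prop}

\begin{proof}
We follow \cite[15.2]{F}. If $g$ is a projection $\P^m\times\bar X'\to\bar X'$, then $x$ is a sum of elements $z\cdot g^*x'$. For those, Lemmas \ref{proj} and \ref{newton} reduce the formula to Grothendieck's theorem for $z$. The same reduction works for the zero section $s$ of a bundle $\pi:P=\P(N\oplus\sO)\to\bar X$, because $s_*x=s_*(1)\cdot\pi^*x$.

Let $g$ be a closed embedding with normal bundle $N$. Let $M$ be the blow-up of $\bar X'\times\P^1$ along $\bar X\times\infty$, and let $y$ be the direct image under $\bar X\times\P^1\to M$ of the pull-back of $x$. The fibre of $M$ over $0$ is $\bar X'$, and the fibre over $\infty$ is $P+P'$, with $P'$ the blow-up of $\bar X'$. By base change, $y$ restricts to $g_*x$, $s_*x$ and $0$ on these three divisors. Multiply $\ch(y)$ by the relation $[\bar X']=[P]+[P']$, use Lemma \ref{proj}, and push forward to $\bar X'$. The result is $\ch(g_*x)=g_*\pi_*\ch(s_*x)=g_*(\td(N)^{-1}\ch(x))$.
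\end{proof}

\subsection{Flat bundles}

Let $S$ be smooth. For a Zariski sheaf $G$ of spectra on schemes, let $G(S_{\rm inf})$ be the homotopy limit of the $G(T)$ over the nilpotent thickenings $U\subset T$ of open subsets $U\subset S$. A flat bundle $V$ defines a crystal $(V_T)$, and so a class in $\pi_0K(S_{\rm inf})$.

\begin{lem}\label{crys}
Suppose that $y\in\pi_0\hK(S_{\rm inf})$ maps to the class of a virtual flat bundle $V$ in $\pi_0K(S_{\rm inf})$. Then its value $y_S\in\hK_0(S)$ satisfies $N_n(y_S)=N_n(V,\nabla)$.
\end{lem}

\begin{proof}
For $j>0$ the sheaf $T\mapsto\Omega^j_T$ has no cohomology on $S_{\rm inf}$. Indeed, on an affine open set with \'etale coordinates, its \v Cech-Alexander complex is the tensor product of that of $\sO$ with $\Lambda^j(L^{\oplus\dim S})$. Here $L$ is the cosimplicial vector space $[m]\mapsto k^{m+1}$, which is homotopy equivalent to zero. Consequently
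$$
\H^n(S_{\rm inf},\sA(n))\cong H^n(S_{\rm inf},\sK_n).
$$
The square (\ref{square}) is defined on all schemes. Hence $N_n(y_S)$ is the value on $S$ of the unique lift $\nu(V)$ of $N_n(V)\in H^n(S_{\rm inf},\sK_n)$.

It remains to compare $\nu(V)$ with Esnault's class when $V$ is a flat bundle. We recall her definition \cite{E1}. On the flag bundle $\pi:Q\to S$, the connection makes $\pi^*\Omega_S^\bullet$ a quotient differential algebra of $\Omega_Q^\bullet$. Let $\sA_\tau(n)$ be the corresponding quotient of $\sA(n)$. The tautological line bundles have classes $\xi_i\in\H^1(Q,\sA_\tau(1))$. The map $A^n(S)\to\H^n(Q,\sA_\tau(n))$ is injective and sends $N_n(V,\nabla)$ to $\sum\xi_i^n$.

Each $V_T$ has a canonical flat connection. So $\sA_\tau(n)$ and the $\xi_i$ are defined compatibly on the flag bundles $Q_T$ of the $V_T$. Since $R\pi_*\pi^*\Omega^j_T=\Omega^j_T$, the map
$$
\operatorname{holim}_TR\Gamma(Q_T,\sA_\tau(n))\to\operatorname{holim}_TR\Gamma(Q_T,\sK_n)
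$$
is again an equivalence. The equality $\pi^*\nu(V)=\sum\xi_i^n$ holds on the right by the definition of $N_n$. Thus it holds on the left, and we evaluate it at $T=S$.
\end{proof}

\section{The class of the Gau{\ss}-Manin connection}

\subsection{Tensor product with a flat bundle}

Fix $(E,\nabla)$ of rank $r$ on $X$. For a scheme $T$, let $Z=X\times T$, and let $\sB$ be either $\sO_Z$ or the ring $\sD_T=\sD_X\boxtimes\sO_T$ of differential operators along $X$. For $\Gamma\subset Z$ closed, let $\Perf_\Gamma(\sB)$ be the category of perfect complexes of right $\sB$-modules supported on $\Gamma$.

The quasi-coherent complexes of $\sB$-modules supported on $\Gamma$ are compactly generated by the objects $\ind F=F\otimes_\sO\sB$ with $F\in\Perf_\Gamma(\sO_Z)$, because the forgetful functor is conservative and preserves sums. By the localization theorem (\cite{TT}, \cite{N}), $K(\sB)$ and $\hK(\sB)$ are therefore Zariski sheaves of spectra on $Z$. Their sections with support in $\Gamma$ are the invariants of $\Perf_\Gamma(\sB)$.

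\begin{lem}\label{lift}
The endomorphism $(-\otimes E)-r\cdot{\rm id}$ of $K(\sB)$ lifts to a map $e:K(\sB)\to\hK(\sB)$. The lift is natural in $T$, commutes with $\ind$, and is $K(\sO_Z)$-linear when $\sB=\sO_Z$.
\end{lem}

\begin{proof}
It suffices to give a functorial construction on affine open sets $\Spec R\subset Z$. Write $B$ and $E$ for the sections of $\sB$ and of the pull-back of $E$. Let $B^\sharp$ be the category with two objects $R$ and $E$, and with
$$
{\rm Hom}(F',F)={\rm Hom}_B(F'\otimes_RB,F\otimes_RB)=F\otimes_RB\otimes_RF'^\vee .
$$
For $\sB=\sD_T$ these are the differential operators along $X$ from $F'$ to $F$. The action of $B$ on $F$, through the connection, gives functors $\rho_F:B\to B^\sharp$. The functor $\rho_R$ is a Morita equivalence, and through it $\rho_E$ induces $-\otimes E$.

Let $C_\bullet$ be the cyclic bar construction over $k$. We complete it along the diagonal, as is done for $\sO$ in \cite{Y}. Let $\widehat R_m$ be the completion of $R_m=R^{\otimes(m+1)}$ along the diagonal, and put
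$$
\widehat C_m(B)=\widehat R_m\otimes_{R_m}B^{\otimes(m+1)}.
$$
This is the union of the completions of the finite $R_m$-modules of tensors of bounded total order. On these modules the topology is the same whether $R$ acts on a given factor from the left or from the right. So the cyclic structure maps are continuous, and $\widehat C_\bullet(B)$ is a cyclic module.

We claim that ${\rm can}:C_\bullet(B)\to\widehat C_\bullet(B)$ is a quasi-isomorphism. Filtering by the order, we may replace $B$ by the commutative ring $G={\rm gr}\,B$. The completed bar complex, with terms $\widehat R_{m+1}\otimes_{R_{m+1}}G^{\otimes(m+2)}$, resolves $G$ by the usual contracting homotopy. Its terms are flat over $G\otimes G$, since $\widehat R_{m+1}$ is flat over $R_{m+1}$. Its tensor product with $G$ over $G\otimes G$ is $\widehat C_\bullet(G)$. Thus both complexes compute ${\rm Tor}^{G\otimes G}(G,G)$, which proves the claim.

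Parallel transport in the formal neighbourhood of the diagonal gives pairings $F^\vee\otimes_kF\to\widehat R_1$. A summand of $C_m(B^\sharp)$ has the form
$$
\bigotimes_{i\in\Z/(m+1)}(F_i\otimes_RB\otimes_RF_{i+1}^\vee).
$$
Contract each $F_{i+1}^\vee$ with the $F_{i+1}$ of the next factor, letting $\widehat R_1$ act on the right of the $i$-th copy of $B$ and on the left of the next one. This defines $\tau:C_m(B^\sharp)\to\widehat C_m(B)$.

After completion at a closed point of the diagonal, $E$ has a horizontal basis. In this basis $\tau$ is the generalized trace of matrices \cite[1.2]{Lo}, and $\rho_E$ is the embedding of the scalar matrices. The finite $\widehat R_m$-modules involved inject into the product of their completions at these points. Hence $\tau$ is a map of cyclic modules, and
\begin{equation}\label{strict}
\tau\rho_R={\rm can},\qquad\tau\rho_E=r\cdot{\rm can}.
\end{equation}
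The first equality and the claim identify $\hK(B)$ with the fibre of
$$
K(B^\sharp)\to HC^-(B^\sharp)\xrightarrow{\tau}HC^-(\widehat C_\bullet(B)).
$$
By (\ref{strict}), the composite of this map with $\rho_E-r\rho_R:K(B)\to K(B^\sharp)$ is canonically null. This defines $e$.

All the maps of cyclic modules used are strictly functorial in $T$, $R$ and $B$. For $B=R$ they are linear over the cyclic commutative algebra $C_\bullet(R)$, and the functors $\rho_F$ are $R$-linear. This gives the remaining assertions.
\end{proof}

\subsection{The direct image}

Take $T=\Spec k$ and $\sB=\sO_X$, and put $x_E=e(1)\in\hK_0(X)$. Then $|x_E|=[E]-r$. For any $T$ and $\sB=\sO_Z$, the map $e$ is multiplication by the pull-back of $x_E$.

\begin{prop}\label{index}
One has $N_n(x_E)=N_n(E,\nabla)$. If $f:X\to S$ is smooth and projective, and $\lambda=\sum(-1)^j[\Omega^j_{X/S}]$, then
$$
N_n(H(E))-rN_n(H(\sO_X))=N_n\big(f_*(\lambda\cdot x_E)\big)\quad\text{in }A^n(S).
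$$
\end{prop}

\begin{proof}
The first assertion is the case $f={\rm id}$ of the second. Let $m=\dim S$, and let $i:X\to X\times S$ be the graph of $f$. For a thickening $U\subset T$, the graph over $U$ is a closed subset $\Gamma\subset X\times T$, proper over $T$. Consider the complex of right $\sD_T$-modules
$$
M_T=R\underline\Gamma_\Gamma(\omega_X\boxtimes\sO_T)[m-d].
$$
Its formation commutes with derived base change in $T$.

For $T=S$, it is the direct image under $i$ of the right $\sD_{X/S}$-module $\omega_{X/S}$, placed in degree $d$. The resolution $\Omega^\bullet_{X/S}\otimes\sD_{X/S}$ of this module represents $M_S$ by a complex with $\ind(i_*\Omega^j_{X/S})$ in degree $j$. Thus $M_S$ is perfect, and
$$
[M_S]=\ind(i_*\lambda)\quad\text{in }K_0(\Perf_\Gamma(\sD_S)).
$$
Every $T$ retracts locally onto $U$, so all the $M_T$ are perfect. They define a class $[M]\in\pi_0\operatorname{holim}_TK(\Perf_\Gamma(\sD_T))$.

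Let ${\rm pr}:X\times T\to T$ be the projection and ${\rm pr}_+=R{\rm pr}_*(-\otimes^L_{\sD_T}\sO)$. Then ${\rm pr}_+\circ\ind=R{\rm pr}_*$. Hence ${\rm pr}_+$ maps $\Perf_\Gamma(\sD_T)$ to $\Perf(T)$, and it commutes with base change. Set
$$
y={\rm pr}_+e[M]\in\pi_0\hK(S_{\rm inf}).
$$
By Lemma \ref{lift} and the projection formula,
$$
y_S={\rm pr}_*(i_*\lambda\cdot x_E)=f_*(\lambda\cdot x_E).
$$

The image of $y$ in $\pi_0K(S_{\rm inf})$ is $[{\rm pr}_+(M\otimes E)]-r[{\rm pr}_+M]$, where
$$
{\rm pr}_+(M_T\otimes E)=R{\rm pr}_*R\underline\Gamma_\Gamma\big((\Omega_X^\bullet\otimes E)\boxtimes\sO_T\big)[2m].
$$
This is a crystal of perfect complexes. Its cohomology sheaves on $S$ are coherent with a connection, hence locally free, so its class is the alternating sum of these flat bundles. The sheaf $\sH^m_\Gamma(E\boxtimes\sO_S)$ is the $\sD$-module $i_+E$. Our flat bundles are therefore the cohomology sheaves of $f_+E[-d]$, computed through the graph \cite[1.5--1.7]{HTT}. These are the Gau{\ss}-Manin bundles. Now Lemma \ref{crys} applies.
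\end{proof}

\section{A universal identity}

\subsection{Notations}

Fix $n\ge1$. For a complex cobordism class $a$ of even degree, let $a^H$ and $a^K$ be its images in cohomology and in $K^0$, with the convention $c_1(L)^K=1-L^\vee$. Let $b(t)=t+b_1t^2+b_2t^3+\cdots$ have indeterminate coefficients. The total Landweber-Novikov operation $s_b=\sum b^\alpha s_\alpha$ is the multiplicative operation with $s_b(c_1(L))=b(c_1(L))$. Put $|\alpha|=\sum i\alpha_i$ and $\sigma_b(a)=s_b(a)^H$. If $b'$ is a second such series and $\beta(t)=1-e^{-t}$, evaluation on $c_1(L)$ shows that
\begin{equation}\label{comp}
\sigma_{b'}\circ s_b=\sigma_{b\circ b'},\qquad\ch(a^K)=\sigma_\beta(a).
\end{equation}

Let $\bE=\bigvee_{j=1}^n\Sigma^{2j}MU$ and $\bU=\Omega^\infty\bE$, with tautological classes $a_j\in MU^{2j}$. Writing $b(t)^j=\sum_l(b^j)_l\,t^l$, define classes $q_{j,\alpha}$ of degree $2(j+|\alpha|)$ by
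\begin{equation}\label{rel}
\sum_{\alpha\ne0}b^\alpha q_{j,\alpha}=s_b(a_j)-\sum_{l\le n}(b^j)_l\,a_l .
\end{equation}
Those with $j+|\alpha|\le n$ give a map
$$
q:\bU\to\bU'=\prod_{\alpha\neq0,\ j+|\alpha|\le n}\Omega^\infty\Sigma^{2(j+|\alpha|)}MU .
$$
By Wilson \cite{Wi}, the integral cohomology of $\bU$ and $\bU'$ is torsion free, even and of finite type. Rationally it is the polynomial algebra on the coefficients of the $\sigma_b(a_j)$, respectively of $\sigma_b$ applied to the tautological classes of $\bU'$. The class that we need is
$$
\eta=N_n(a_1^K+\dots+a_n^K)-a_n^H\in H^{2n}(\bU,\Z).
$$
As $\sum_{j\ge1}\beta(t)^j=e^t-1$, formulae (\ref{comp}) and (\ref{rel}) give
\begin{equation}\label{eta}
\eta=n!\Big[\sum_{j\le n}\sigma_\beta(a_j)\Big]_n-a_n^H=n!\sum_{\alpha\ne0,\ j+|\alpha|=n}\beta^\alpha q_{j,\alpha}^H,
\end{equation}
where $[\ ]_n$ denotes the part of complex degree $n$.

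\subsection{Finite coverings}

Fix a prime $p$, and let $BP$ be the $p$-completed Brown-Peterson spectrum, oriented by $MU\to BP$. For a CW complex $B$ of finite type, each group $BP^i(B)$ is profinite. Let $h^*(B)$ be the quotient of $BP^*(B)$ by the closure of $BP^{<0}\cdot BP^*(B)$. Stable maps, and transfers in particular, act on $h^*$. The next lemma is the Sylow argument of \cite{EK} and \cite{FM}, carried out in $h^*$.

\begin{lem}\label{cover}
Let $g:Z\to B$ be a finite covering and $x$ a virtual complex bundle on $Z$. Then $\delta_g(x)=N_n(g_*x)-g_*N_n(x)$ is killed by $p$ in $h^{2n}(B)$.
\end{lem}

\begin{proof}
For a covering of degree prime to $p$, the transfer of $1$ is a unit, so pull-back is injective on $h^*$. We may therefore assume that the monodromy of $g$ is a $p$-group. Then $g$ is a disjoint union of towers of $\Z/p$-torsors. As $\delta_{gg'}(x)=\delta_g(g'_*x)+g_*\delta_{g'}(x)$, it suffices to treat one torsor. In this case $g^*g_*$ is the sum over the deck transformations, so $g^*\delta_g(x)=0$. By \cite[\S4]{Q}, $g_*(1)$ is the series $[p](t)/t$ evaluated on a first Chern class, and this equals $p$ in $h^0(B)$. Thus $p\,\delta_g(x)=g_*g^*\delta_g(x)=0$.
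\end{proof}

\subsection{The identity}

Let $Y=\C\P^n$ and $QY=\Omega^\infty\Sigma^\infty Y$. Since $Y$ is a connected finite complex with only even cells, Kashiwabara's theorem \cite[Theorem 0.12]{Ka} applies to it. It says that $BP^*(QY)$ is the destabilization of $\widetilde{BP}{}^*(Y)$. Destabilization is left adjoint to the augmentation ideal functor from augmented unstable $BP$-algebras to stable modules. It preserves cokernels, and it takes a free module to the cohomology of the corresponding infinite loop space. As $MU$ is $p$-locally a wedge of even suspensions of the Brown-Peterson spectrum, the theorem takes the following form.

\begin{thm}[Kashiwabara]\label{kash}
Let $\bE_0,\bE_1$ be wedges of finite type of positive even suspensions of $MU$. Suppose that maps $\Sigma^\infty Y\to\bE_0\to\bE_1$ induce an exact sequence
$$
BP^*(\bE_1)\to BP^*(\bE_0)\to\widetilde{BP}{}^*(Y)\to0 .
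$$
Then $BP^*(QY)$ is the quotient of $BP^*(\Omega^\infty\bE_0)$ by the closed ideal generated by the image of $\widetilde{BP}{}^*(\Omega^\infty\bE_1)$.
\end{thm}

\begin{prop}\label{univ}
There are finitely many homogeneous classes $\phi_i\in H^*(\bU,\Z)$ and $\theta_i\in H^{>0}(\bU',\Z)$ such that $\mu_n\eta=\sum\phi_i\cdot q^*\theta_i$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the part of degree $2n$ of the quotient of $H^*(\bU,\Z)$ by the ideal generated by $q^*H^{>0}(\bU',\Z)$. It is finitely generated, so it suffices to prove $\mu_n\eta=0$ in $\Lambda\otimes\Z_p$ for each $p$.

Suppose that $\ell_p(n)<p$. We have $\beta_i=\pm1/(i+1)!$ and $v_p((i+1)!)\le i/(p-1)$. So for $|\alpha|\le n-1$, the denominator of $\beta^\alpha$ has valuation at most
$$
\Big\lfloor\frac{n-1}{p-1}\Big\rfloor=\frac{n-\ell_p(n)}{p-1}=v_p(n!).
$$
By (\ref{eta}), $\eta=0$ in $\Lambda\otimes\Z_p$.

For the other primes we must show $p\eta=0$. Let $t=c_1(L)$, with $L=\sO(1)$ on $Y$, and map $\Sigma^\infty Y$ to $\bE_0=\bE$ by $a_j\mapsto t^j$. Let $\bE_0\to\bE_1$ be given by all the $q_{j,\alpha}$ of (\ref{rel}). The $s_\alpha a_j$ form a topological $BP^*$-basis of $BP^*(\bE)$, hence so do the $a_j$ together with the $q_{j,\alpha}$. The former map to a basis of $\widetilde{BP}{}^*(Y)$ and the latter map to zero. Thus Theorem \ref{kash} applies.

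The factors of $\Omega^\infty\bE_1$ omitted from $\bU'$ are $(2n+1)$-connected. So the Thom map $BP^{2n}(\bU)\to\Lambda\otimes\Z_p$ factors through $BP^{2n}(QY)$. The induced map is continuous, by compactness, and therefore factors through $h^{2n}(QY)$. Now $\eta$ is the image of
$$
\eta^{BP}=N_n(a_1^K+\dots+a_n^K)-a_n\in BP^{2n}(\bU),
$$
and it is enough to show that $p\eta^{BP}$ vanishes in $h^{2n}(QY)$.

Let $B_m=E\Sigma_m\times_{\Sigma_m}Y^m$. It has an $m$-sheeted covering $g:Z_m\to B_m$ and an evaluation map $Z_m\to Y$. The standard map $B_m\to QY$ is adjoint to the transfer of $g$ followed by evaluation \cite{KP}. Hence $a_j$ pulls back to $g_*(t^j)$, and $\sum_{j\le n} a_j^K$ pulls back to $g_*(L-1)$. So $\eta^{BP}$ pulls back to $\delta_g(L-1)$, which is killed by $p$.

Finally, the extended power $E\Sigma_{m+}\wedge_{\Sigma_m}Y^{\wedge m}$ is a stable retract of $B_{m+}$, and the resulting stable map from the wedge of these powers to $QY_+$ is an equivalence. This is the splitting of \cite{Sn}. It follows that $h^*(QY)\to\prod_mh^*(B_m)$ is injective, which concludes the proof.
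\end{proof}

\subsection{Algebraic cobordism}\label{vishik}

Let $MGL^j$ be the algebraic cobordism of Levine-Morel in codimension $j$, on smooth quasi-projective varieties \cite{LM}. Vishik \cite[\S5]{V} proves the following. Natural transformations
$$
MGL^{j_1}\times\dots\times MGL^{j_l}\to CH^m,
$$
not necessarily additive, correspond bijectively to transformations on the powers of $\P^\infty$ which commute with pull-back by permutations, projections, diagonals, point embeddings and Segre maps. (His statement concerns transformations vanishing when one variable does. The general case follows by inclusion and exclusion.)

On the powers of $\P^\infty$, the algebraic and the topological theories agree. Thus a class $\phi\in H^{2m}(\bU,\Z)$ has a natural value $\phi(a)\in CH^m$ on each tuple $a=(a_j\in MGL^j)_{j\le n}$, and likewise for $\bU'$. By uniqueness, evaluation is a ring homomorphism, $(q^*\theta)(a)=\theta(q(a))$, and the classes $\sigma_b(a_j)$ and $\eta$ are given by the same formulae as in topology.

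\section{Proof of the theorem}

\subsection{Notations}

For $x\in\hK_0(X)$ put
$$
\varepsilon_n(x)=N_n(f_*(\lambda\cdot x))-f_*(c_d(T_{X/S})\cdot N_n(x)).
$$
This is additive in $x$, and $\varepsilon_n(E,\nabla)=\varepsilon_n(x_E)$ by Proposition \ref{index}. We shall prove
\begin{equation}\label{goal}
\mu_n\,\varepsilon_n(x)=0\quad\text{for all }x\in\hK_0(X).
\end{equation}
Choose $S'\to S$ projective and birational, with $S'$ smooth and quasi-projective. By base change in $\hK$ and Lemma \ref{proj}, the class $\varepsilon_n$ of the pulled back family has direct image $\varepsilon_n(x)$. So we may assume that $S$ is quasi-projective.

By resolution of singularities, $f$ extends to a morphism $\bar f:\bar X\to\bar S$ of smooth projective varieties such that $\bar S\setminus S$ is a divisor $D$ and $T_{X/S}$ extends to a bundle $\Theta$ on $\bar X$. The class $\kappa=T_{\bar f}-\Theta\in K_0(\bar X)$ vanishes on $X=\bar f^{-1}S$. Lift $x$ to $\xi\in\hK_0(\bar X,X)$. Then $\varepsilon_n(x)$ is the restriction of
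$$
\bar\varepsilon=N_n\big(\bar f_*(\lambda_{-1}(\Theta^\vee)\cdot\xi)\big)-\bar f_*\big(c_d(\Theta)\cdot N_n(\xi)\big)\in A^n(\bar S,S).
$$

To evaluate operations on classes supported in $D$, we use a variant of Jouanolou's device for $\bar S$ with the divisor $D$ doubled. Let $s$ be the canonical section of $\sO(D)$, and set
$$
W=\{(z,w)\in\sO\oplus\sO(-D)\ :\ z(1-z)=sw\}.
$$
The projection $W\to\bar S$ is smooth and has the sections $e_0=(0,0)$ and $e_1=(1,0)$. We omit pull-back along it from the notation. Over $D$, the variety $W$ is the disjoint union of two line bundles $W_0$ and $W_1$, given by $z=0$ and $z=1$. The coordinate $z/s=w/(1-z)$ makes $W\setminus W_1$ a line bundle over $\bar S$ with zero section $e_0$. Symmetrically, $W\setminus W_0$ is a line bundle with zero section $e_1$. We write $\bar f_W:W_X\to W$ for the base change of $\bar f$.

\begin{lem}\label{double}
Let $I=\ker(e_0^*:CH^*(W)\to CH^*(\bar S))$. There is a $CH^*(\bar S)$-linear ring homomorphism $\iota_W:I\to A^*(\bar S,S)$ with $|\iota_Wu|=e_1^*u$, whose image restricts to zero on $S$. The same holds on $W_X$, compatibly with direct images. Moreover, there is a $\tilde\kappa\in K_0(W_X)$ with $e_0^*\tilde\kappa=0$ and $e_1^*\tilde\kappa=\kappa$.
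\end{lem}

\begin{proof}
By homotopy invariance, restriction from $W$ to $W\setminus W_1$ is onto in all $\sK$-cohomology groups. The localization sequence then gives $I=CH^*_{W_1}(W)$. Flat pull-back along $W_1\to D$ identifies this group with $CH^*_D(\bar S)$, and we let $\iota_W$ be the map $\iota$. It is linear and commutes with direct images.

On the neighbourhood $W\setminus W_0$ of $W_1$, every class $u$ equals the pull-back of $e_1^*u$. This gives $|\iota_Wu|=e_1^*u$, and $uu'=e_1^*u\cdot u'$ for $u,u'\in I$. So $\iota_W$ is multiplicative by (\ref{prod}).

Finally, $\kappa$ comes from a class of coherent sheaves on $\bar f^{-1}D$. Its flat pull-back to the part of $W_X$ above $W_1$ defines $\tilde\kappa$.
\end{proof}

\subsection{Proof of (i)}

Let $\Td_b$ be the multiplicative characteristic class attached to $t/b(t)$, in cobordism or in the Chow ring. For a series $\varphi=\sum_{l\ge1}\varphi_lt^l$, put
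\begin{align*}
N[\varphi]&=\sum\varphi_lN_l(\xi)&&\text{with coefficients in }A^*(\bar X,X),\\
N^{\rm cob}[\varphi]&=\sum\varphi_lN_l(|\xi|)&&\text{with coefficients in }MGL^*(\bar X).
\end{align*}
For $j\ge1$ define
$$
\bar a_j=\bar f_*\big(c_d(\Theta)\,N^{\rm cob}[t^j]\big)\in MGL^j(\bar S),\qquad\bar a=(\bar a_1,\dots,\bar a_n).
$$
Since $|\xi|$ has rank zero, $\sum_{j\ge1}\bar a_j^K=\bar f_*(\lambda_{-1}(\Theta^\vee)|\xi|)$. The terms with $j>n$ are supported in codimension $>n$ \cite{LM}, so $N_n$ kills them. Therefore
\begin{equation}\label{chow}
\eta(\bar a)=|\bar\varepsilon| .
\end{equation}

The Riemann-Roch formula for the Landweber-Novikov operations \cite{LM} reads $s_b\bar f_*(u)=\bar f_*(\Td_b(T_{\bar f})\,s_bu)$. Also $s_bc_d(\Theta)=c_d(\Theta)\Td_b(\Theta)^{-1}$. Thus
$$
s_b(\bar a_j)=\bar f_*\big(c_d(\Theta)\Td_b(\kappa)\,N^{\rm cob}[b^j]\big).
$$
For $\alpha\neq0$ and $j+|\alpha|\le n$, let $\tilde q_{j,\alpha}\in MGL^*(W)$ be the coefficient of $b^\alpha$ in
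\begin{equation}\label{qtilde}
\bar f_{W*}\big(c_d(\Theta)\,(\Td_b(\tilde\kappa)-1)\,N^{\rm cob}[b^j]\big).
\end{equation}
By transversal base change, $e_0^*\tilde q=0$ and $e_1^*\tilde q=q(\bar a)$. In particular $\theta(\tilde q)\in I$ for all $\theta\in H^{>0}(\bU',\Z)$. With the classes of Proposition \ref{univ}, put
$$
\gamma=\sum_i\phi_i(\bar a)\cdot\iota_W\big(\theta_i(\tilde q)\big)\in A^n(\bar S,S).
$$
Then $\gamma$ restricts to zero on $S$, and by \ref{vishik} and (\ref{chow}),
$$
|\gamma|=\sum_i\phi_i(\bar a)\,\theta_i(q(\bar a))=\mu_n|\bar\varepsilon| .
$$
We claim that $\gamma=\mu_n\bar\varepsilon$. By Lemma \ref{free}, it suffices to check this after tensoring with $\Q$.

Define a homomorphism of algebras without unit
$$
\Phi:H^{>0}(\bU,\Q)\to A^*(\bar S,S)_\Q
$$
on the polynomial generators by
$$
\Phi(\sigma_b(a_j))=\bar f_*\big(c_d(\Theta)\Td_b(\kappa)\cdot N[b^j]\big).
$$
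It satisfies $|\Phi(\phi)|=\phi(\bar a)$. We have $\Td_\beta=\td$ and $\ch\lambda_{-1}(\Theta^\vee)=c_d(\Theta)\td(\Theta)^{-1}$. So (\ref{eta}) and Proposition \ref{grr} give
\begin{equation}\label{one}
\Phi(\eta)=n!\big[\bar f_*(c_d(\Theta)\td(\kappa)\cdot\ch(\xi))\big]_n-\bar f_*(c_d(\Theta)\cdot N_n(\xi))=\bar\varepsilon .
\end{equation}

Next we show that
\begin{equation}\label{two}
\Phi(q^*\theta)=\iota_W(\theta(\tilde q))\quad\text{for }\theta\in H^{>0}(\bU',\Q).
\end{equation}
Both sides are multiplicative, so we need only compare $\Phi(\sigma_{b'}(q_{j,\alpha}))$ with $\iota_W(\sigma_{b'}(\tilde q_{j,\alpha}))$. By (\ref{comp}) and (\ref{rel}), the first is the coefficient of $b^\alpha$ in
\begin{equation}\label{both}
\bar f_*\big(c_d(\Theta)\,(\Td_{b\circ b'}(\kappa)-\Td_{b'}(\kappa))\cdot N[(b\circ b')^j]\big).
\end{equation}
Applying $\sigma_{b'}$ to (\ref{qtilde}) gives
$$
\bar f_{W*}\big(c_d(\Theta)\Td_{b'}(\kappa)\,u\,|N[(b\circ b')^j]|\big),\qquad u=\frac{\Td_{b\circ b'}(\tilde\kappa)}{\Td_{b'}(\tilde\kappa)}-1 .
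$$
Here $e_0^*u=0$. For any $\omega\in A^*(\bar X,X)$, formula (\ref{prod}) yields
$$
\iota_W(u\,|\omega|)=|\omega|\cdot\iota_Wu=e_1^*u\cdot\omega .
$$
So applying $\iota_W$ gives (\ref{both}) again, which proves (\ref{two}).

By (\ref{one}), (\ref{two}) and Proposition \ref{univ}, we have rationally
$$
\gamma=\Phi\Big(\sum\phi_i\cdot q^*\theta_i\Big)=\mu_n\Phi(\eta)=\mu_n\bar\varepsilon .
$$
This proves the claim. Restriction to $S$ gives (\ref{goal}), and hence (i).

\subsection{Proof of (ii)}

The kernel of $\hK_0(X)\to K_0(X)$ is a quotient of the $k$-vector space $HC^-_1(X)$, so it is divisible. By (\ref{goal}), the additive map $\varepsilon_n$ vanishes on it. Thus $\varepsilon_n(x_E)$ depends only on $|x_E|=[E]-r$, and it is zero when this class is.

Let $X=Y\times S$. Since $MGL^d(Y)=CH^d(Y)$ \cite{LM}, a cycle $\sum m_iy_i$ representing $c_d(T_Y)$ also satisfies $\lambda_{-1}(\Omega^1_Y)=\sum m_i[\sO_{y_i}]$ in $K_0(Y)$. By the projection formulae, both terms of $\varepsilon_n(x)$ equal $\sum m_iN_n(x|_{y_i\times S})$. This proves (ii), and shows that our trace agrees with the one of \cite{E3}.

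\subsection{Proof of (iii)}

Fix $d$ and a prime $p$ with $\ell_p(n)\ge p$. We construct a family for which the order of $\varepsilon_n$ is divisible by $p$.

Let $G=\Z/m$, with $m$ a power of $p$, act on a smooth projective scheme $Y$ of pure dimension $d$. Following Godeaux and Serre \cite{Se}, choose a smooth complete intersection $Z$ of dimension $>2n$ in the projective space of a representation of $G\times G$, on which this group acts freely. Put
$$
S=Z/(G\times G),\qquad X=(Z\times Y)/(G\times G),
$$
where the group acts on $Y$ through its first factor. Faithful characters of the two factors define flat line bundles $L_1,L_2$ on $S$. Let $t,u\in H^2_{\text{\'et}}(S,\Z/m)$ be their Chern classes. By the weak Lefschetz theorem and the projective bundle formula, $H^{2n}(G\times G,\Z/m)$ injects into $H^{2n}_{\text{\'et}}(S,\Z/m)$. So the monomials $t^ju^{n-j}$ are linearly independent over $\Z/m$.

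Take $E=f^*L_2$. Then $H(\sO_X)$ is attached to the virtual representation $\rho=\sum(-1)^iH^i_{DR}(Y)$ of $G$, and $H(E)=H(\sO_X)\otimes L_2$. As $f_*c_d(T_{X/S})=\dim\rho$, the \'etale class of $\varepsilon_n(E,\nabla)$ is
\begin{equation}\label{ex}
\sum_{0<j<n}\binom njN_j(\rho)\,u^{n-j}.
\end{equation}

Suppose that $p$ is odd or $d$ is even. Take $m=p$ and $Y=G\times Y_0$, where $Y_0=(\P^1)^d$ if $p$ is odd and $Y_0=\P^d$ if $p=2$. Then $\chi(Y_0)$ is prime to $p$. Choose $j$ with $\ell_p(j)=p-1$ whose digits are at most those of $n$. Then $0<j<n$, the number $p-1$ divides $j$, and $\binom nj$ is prime to $p$ by Lucas' theorem. Moreover
$$
N_j(\rho)=\chi(Y_0)\sum_{i=0}^{p-1}i^jt^j=-\chi(Y_0)\,t^j .
$$
So (\ref{ex}) is not zero.

Suppose that $p=2$ and $d$ is odd. Take $m=4$ and $Y=C\times\P^{d-1}$, where $C$ is an elliptic curve with an automorphism of order $4$ fixing the origin. Then $H(\sO_X)=d\,(2-L_1-L_1^\vee)$. Let $j$ be the largest power of $2$ not exceeding $n$. As $\ell_2(n)\ge2$, the number $j$ is even, $j<n$, and $\binom nj$ is odd. Since $N_j(\rho)=-2d\,t^j$, the class (\ref{ex}) is again not zero. This proves (iii).

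It remains to find the $n$ with $\mu_n=1$. They satisfy $\ell_2(n)=1$ and $\ell_3(n)\le2$. So either $n=1$, or $n$ is a power of $2$ of the form $1+3^i$. As $1+3^i$ is $2$ or $4$ modulo $8$, this leaves $n\in\{1,2,4\}$, and for these values $\mu_n=1$. \qed

\end{document}
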